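\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Dyck}{\mathscr{D}}
\newcommand{\defi}[1]{\textit{\color{red}{#1}}}
\newcommand{\oeis}[1]{\href{https://oeis.org/#1}{{#1}}}

\title{A short enumeration of the intervals\\ in the dexter order on Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

This article gives a short proof of Chapoton's formula for the number
of intervals in the dexter order on Dyck paths \cite{chap_dexter}. The
other main result of \cite{chap_dexter}, namely that these posets are
meet-semilattices, then takes only a few more lines.

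Let us first recall the earlier proofs. The dexter order is defined by
elementary moves. The original enumeration follows these moves through
a free monoid of paths, a free monoid of intervals, a factorisation of
upper ideals and a partition into chains
\cite[\S 2--5]{chap_dexter}. The outcome is a functional equation with
one catalytic variable, to which the general method of \cite{mbmj} is
applied. The same numbers count the intervals in the greedy Tamari
posets, which are expected in \cite{mbmc} to be anti-isomorphic to the
dexter posets. Two proofs are available in that setting.
Bousquet-M\'elou and Chapoton \cite{mbmc} again use free monoids of
paths and of intervals, and solve their equation by guessing and
checking. Biane and Fang \cite{bianefang} study canonical chains of
moves on plane trees and obtain a recursive bijection with bipartite
planar maps, whose number is known from the work of Tutte. These two
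articles also contain more general results on the greedy posets, which
are not considered here.

The present proof rests on one observation. View a Dyck path as a
plane forest numbered in preorder, and record the last child of every
vertex. Then the dexter order is just the termwise comparison of these
records. Once this is known, the moves can be forgotten, and the
functional equation comes from a single cut.

This description of the dexter order seems to be new. It is modelled
on the bracket vectors of Huang and Tamari \cite{huang} for the Tamari
lattice, which amount to recording the last descendant instead of the
last child. For one particular family of dexter intervals, the
Hochschild lattices, a different termwise description was proposed in
\cite[\S 9]{chap_dexter} and established by Combe \cite{combe}. The
catalytic parameter used below is Chapoton's, and so is the functional
equation, up to rearrangement. Its solution is an instance of the
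quadratic method of Brown and Tutte, in the form explained in
\cite{mbmj}. None of these works is needed to read the proof, which
only assumes the bijection between Dyck paths and plane forests and
the generating series of Catalan numbers.

\smallskip

The article is organised as follows. Section \ref{sec_codes} recalls
the definition of the dexter order and introduces the code of a Dyck
path. Section \ref{sec_order} shows that the order is termwise on
codes.

Section \ref{sec_count} proves the main result. The functional equation
is read off from the codes, then written in a product form that can be
solved by hand.

Section \ref{sec_meet} deduces the semilattice property.

\section{Dyck paths and their codes}

\label{sec_codes}

A \defi{Dyck path} of size $n \geq 0$ is a word with $n$ letters $1$
and $n$ letters $0$, in which no prefix contains more letters $0$ than
letters $1$. Their set is denoted by $\Dyck_n$. A \defi{subpath} is a
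factor of the shape $1 v 0$, where $v$ is a Dyck path.

A \defi{move} is a transformation of Dyck paths
\begin{equation}
  \label{move}
  p\, 0^m\, x\, q \;\longrightarrow\; p\, x\, 0^m\, q,
\end{equation}
where $m \geq 1$, $x$ is a subpath, and the word $q$ is empty or starts
with $1$. The word $p$ may end with either letter. The \defi{dexter
  order} of \cite{chap_dexter} is defined by setting $u \leq v$ when
$v$ can be reached from $u$ by a sequence of moves, possibly empty. An
\defi{interval} of size $n$ is a pair $u \leq v$ in $\Dyck_n$.

\smallskip

In a Dyck path $w$ of size $n$, the $i$-th letter $1$ starts a unique
subpath $x_i$, and every letter $0$ ends exactly one of these
subpaths. Let us say that $j$ is a child of $i$ if $x_j$ is maximal
among the subpaths strictly contained in $x_i$. This is the classical
bijection between $\Dyck_n$ and plane forests with vertices
$1,\dots,n$ numbered in preorder. The roots of the forest are not
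children of any vertex. Hence $j$ is the last child of some vertex if
and only if $x_j$ is followed by a letter $0$.

Let us define
\begin{equation*}
  f_w(i) =
  \begin{cases}
    \text{the last child of $i$} & \text{if $i$ has a child,}\\
    i & \text{otherwise.}
  \end{cases}
\end{equation*}
For example, here are the values of $f_w$ in size $3$:
\begin{equation*}
  \begin{array}{c|ccccc}
    w & 101010 & 110010 & 101100 & 110100 & 111000\\
    \hline
    f_w & (1,2,3) & (2,2,3) & (1,3,3) & (3,2,3) & (2,3,3)
  \end{array}
\end{equation*}

Let us write $[a,b]$ for the set of integers from $a$ to $b$, possibly
empty. A \defi{code} on $[a,b]$ is a map $f$ from this set to itself
such that $f(i) \geq i$ for all $i$ and
\begin{equation}
  \label{code}
  i < j < f(i) \quad\Longrightarrow\quad f(j) < f(i).
\end{equation}
If one draws an arc from $i$ to $f(i)$ whenever $f(i) > i$, codes
become the usual arc diagrams of noncrossing partitions. Codes that
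differ by a translation will be identified. A \defi{root} of $f$ is an
element $j$ such that $f(i) < j$ for all $i < j$.

\begin{lemma}
  \label{extend}
  Let $a \leq b$. The codes on $[a,b]$ are obtained by taking any code
  $f$ on $[a+1,b]$ and choosing for $f(a)$ either $a$ or a root of $f$.
  The new roots are $a$ and the old roots larger than $f(a)$.
\end{lemma}
\begin{proof}
  Condition \eqref{code} for $i > a$ says that the restriction to
  $[a+1,b]$ is a code. For $i = a$, it says that $f(a)$ is $a$ or a
  root of this restriction. The last statement follows from the
  definition of roots.
\end{proof}

\begin{proposition}
  \label{bijection}
  The map $w \mapsto f_w$ is a bijection from $\Dyck_n$ to the set of
  codes on $[1,n]$. The roots of $f_w$ are the roots of the forest of $w$.
\end{proposition}
\begin{proof}
  A plane forest on $[a,b]$ is obtained in a unique way from a plane
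  forest on $[a+1,b]$ by adding a root $a$ that adopts the first
  $r \geq 0$ old roots as its children. Then $f(a)$ is $a$ if $r = 0$,
  and the $r$-th old root otherwise. The other values of $f$ do not
  change, and the old roots that remain roots are those larger than
  $f(a)$. This is the rule of Lemma \ref{extend}, so both statements
  follow by induction on the size.
\end{proof}

\section{The dexter order seen on codes}

\label{sec_order}

Let us first translate the moves. Recall that the subtree of a vertex
$i$, made of $i$ and its descendants, is a set of consecutive integers
starting at $i$. Its largest element is reached from $i$ by iterating
$f_w$.

\begin{lemma}
  \label{move_code}
  Every move from $w$ increases one value of $f_w$ and preserves the
  others. If the subtree of $i$ is $[i,j-1]$, where $j$ is a vertex that
  is not a last child, then there is a move that raises $f_w(i)$ to $j$.
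\end{lemma}
\begin{proof}
  In the move \eqref{move}, let $x = x_j$ and let $x_i$ be the subpath
  that ends at the first letter of $0^m$. The move preserves the order
  of the letters $1$, and places $x_j$ just before the final letter of
  $x_i$. It therefore makes $j$, with its subtree, the new last child
  of $i$. The condition on $q$ says that $j$ was not a last child, so
  its former parent, if any, keeps the same last child. Hence $f_w(i)$
  is raised to $j$, and no other value changes.

  If the subtree of $i$ is $[i,j-1]$, there is no letter $1$ between
  $x_i$ and $x_j$. One can therefore write $w = p\,0^m\,x_j\,q$, where
  $0^m$ starts with the final letter of $x_i$. When $j$ is not a last
  child, this gives the required move.
\end{proof}

For two codes on the same set, let us write $f \leq g$ if
$f(i) \leq g(i)$ for all $i$.

\begin{theorem}
  \label{termwise}
  Let $u, v \in \Dyck_n$. Then $u \leq v$ if and only if $f_u \leq f_v$.
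\end{theorem}
\begin{proof}
  Let $f = f_u$ and $g = f_v$. If $u \leq v$, then $f \leq g$ by Lemma
  \ref{move_code}.

  Conversely, assume that $f \leq g$. If $f = g$, then $u = v$ by
  Proposition \ref{bijection}. Otherwise, let $i$ be the smallest vertex
  such that $f(i) < g(i)$, and let $[i,j-1]$ be its subtree in $u$. The
  set $[i, g(i)-1]$ is stable under $f$, because $f(i) < g(i)$ and
  $f(k) \leq g(k) < g(i)$ for $i < k < g(i)$. It therefore contains
  $j-1$, so that
  \begin{equation*}
    i < j \leq g(i) \leq n.
  \end{equation*}

  Suppose that $j$ is the last child in $u$ of some vertex $k$. Then
  $k < i$, as $j$ is not in the subtree $[i,j-1]$. By the choice of $i$,
  one has $g(k) = f(k) = j$. Now \eqref{code} applied to $k < i < g(k)$
  gives $g(i) < j$, a contradiction.

  So $j$ is not a last child, and Lemma \ref{move_code} provides a move
  $u \to u'$ that raises $f(i)$ to $j$. One still has $f_{u'} \leq g$,
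  hence $u' \leq v$ by induction on $\sum_k (g(k) - f(k))$.
\end{proof}

\section{Enumeration of the intervals}

\label{sec_count}

This section proves the main result, first obtained in
\cite[\S 6]{chap_dexter}.

\begin{theorem}
  \label{count}
  The poset $\Dyck_0$ has one interval. For $n \geq 1$, the poset
  $\Dyck_n$ has exactly
  \begin{equation}
    3\, \frac{2^{n-1} (2n)!}{n!\,(n+2)!}
  \end{equation}
  intervals.
\end{theorem}
These numbers $1, 1, 3, 12, 56, 288, \dots$ (\oeis{A000257}) were found
by Tutte when counting rooted bicubic planar maps \cite{tutte}.

By Proposition \ref{bijection} and Theorem \ref{termwise}, an interval
of size $n$ is the same as a pair of codes $f \leq g$ on $[1,n]$. Let
us give it the weight $t^n s^r$, where $r$ is the number of roots of
$f$. Let $F = F(s) \in \QQ[s][[t]]$ be the sum of the weights of all
intervals, including the empty one. The series to be computed is
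$A = F(1)$.

\subsection{Cutting an interval}

\begin{proposition}
  The series $F$ satisfies
  \begin{equation}
    \label{functional}
    F = 1 + s t F + t\, (F - 1)\, \frac{s^2 F - A}{s - 1}.
  \end{equation}
\end{proposition}
\begin{proof}
  The empty interval contributes $1$. Let $f \leq g$ have size
  $n \geq 1$.

  (A) Assume first that $n$ is a root of $g$, hence also of $f$. Removing
  $n$ leaves an arbitrary interval of size $n-1$, with one root less.
  This case contributes $s t F$.

  (B) Assume now that $g(i) = n$ for some $i < n$, as in Figure
  \ref{fig_cut}. By \eqref{code}, one has $g(k) < n$ for $i < k < n$.
  One also has $g(k) \leq i$ for $k < i$, since $k < i < g(k)$ would give
  $n = g(i) < g(k)$. So $i$ is unique, and both $h = g$ and $h = f$
  satisfy
  \begin{equation}
    \label{split}
    h(k) \leq i \quad\text{for } k < i, \qquad
    h(k) < n \quad\text{for } i < k < n.
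  \end{equation}
  A code $h$ with this property amounts to the following data:
  \begin{itemize}
  \item a code $h'$ on $[1,i]$, which agrees with $h$ before $i$ and
    fixes $i$,
  \item a code $h''$ on $[i+1,n-1]$, which is the restriction of $h$,
  \item the value $h(i)$, which can be $i$, any root of $h''$, or $n$.
  \end{itemize}
  Indeed, under \eqref{split}, the conditions \eqref{code} whose first
  index is smaller (resp.\ larger) than $i$ say that $h'$ (resp.\ $h''$)
  is a code. The allowed values of $h(i)$ are given by Lemma
  \ref{extend} on $[i,n]$. The roots of $h$ are the roots of $h'$, the
  roots of $h''$ larger than $h(i)$, and $n$ if $h(i) < n$.

  As $g(i) = n$, the inequality $f \leq g$ just means $f' \leq g'$ and
  $f'' \leq g''$, with no further constraint on $f(i)$. One therefore
  chooses freely a non-empty interval $(f',g')$ and an interval
  $(f'',g'')$, of total size $n-1$, and then the value $f(i)$. If $f''$
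  has $r$ roots, the $r+2$ possible values of $f(i)$ leave respectively
  $r+1, r, \dots, 0$ roots of $f$ after $i$. The weight $s^r$ of the
  second interval is thus replaced by
  \begin{equation*}
    s^{r+1} + \dots + s + 1 = \frac{s^{r+2} - 1}{s - 1},
  \end{equation*}
  which gives the last term of \eqref{functional}.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.8]
    \fill[gray!20] (-0.3,-0.22) rectangle (3.3,0.22);
    \fill[gray!20] (3.7,-0.22) rectangle (8.3,0.22);
    \draw[line width=1.2] (3,0) .. controls (4,1.8) and (8,1.8) .. (9,0);
    \draw[dashed] (3,0) .. controls (3.2,-0.55) and (3.8,-0.55) .. (4,0);
    \draw[dashed] (3,0) .. controls (3.4,-1.1) and (6.4,-1.1) .. (7,0);
    \draw[dashed] (3,0) .. controls (3.4,-1.7) and (8.2,-1.7) .. (9,0);
    \foreach \x in {0,...,9} {\fill (\x,0) circle (2pt);}
    \foreach \x in {4,7} {\draw (\x,0) circle (4.5pt);}
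    \node at (0,-0.55) {$1$};
    \node at (2.8,-0.55) {$i$};
    \node at (9.2,-0.55) {$n$};
    \node at (1.5,0.6) {$f' \leq g'$};
    \node at (6,0.6) {$f'' \leq g''$};
    \node at (6,1.7) {$g(i) = n$};
  \end{tikzpicture}
  \caption{Case (B). The roots of $f''$ are circled. The value $f(i)$
    is either $i$ or the end of a dashed arc.}
  \label{fig_cut}
\end{figure}

For instance, iterating \eqref{functional} gives
\begin{equation*}
  F = 1 + s t + (2 s^2 + s)\, t^2 + (5 s^3 + 5 s^2 + 2 s)\, t^3
  + (14 s^4 + 21 s^3 + 15 s^2 + 6 s)\, t^4 + \cdots
\end{equation*}

\subsection{Solving the equation}

\begin{proof}[Proof of Theorem \ref{count}]
  After multiplication by $s-1$, equation \eqref{functional} becomes
  \begin{equation}
    \label{product}
    (F - 1)(s - 1 + t A) = t s F\, (s F - 1).
  \end{equation}
  Its derivative with respect to $s$ is
  \begin{equation}
    \label{derivative}
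    \bigl[\, s - 1 + t A - t s\, (2 s F - 1) \,\bigr]\, \partial_s F
    + \bigl[\, F - 1 - t F\, (2 s F - 1) \,\bigr] = 0.
  \end{equation}
  The coefficients of $F$ are polynomials in $s$, so that any series in
  $\QQ[[t]]$ can be substituted for $s$. There is a series $S$ for which
  the first bracket vanishes, because the equation
  $S = 1 - t A + t S\, (2 S F(S) - 1)$ defines each coefficient of $S$
  in terms of the previous ones. By \eqref{derivative}, the second
  bracket vanishes too. With $Y = F(S)$ and $R = 2 S Y - 1$, this reads
  \begin{equation}
    \label{two}
    S - 1 + t A = t S R \qquad\text{and}\qquad Y - 1 = t Y R.
  \end{equation}
  Equation \eqref{product} at $s = S$ then becomes
  $t^2 S Y R^2 = t S Y (S Y - 1)$. As $S$ and $Y$ have constant term
  $1$, one gets $S Y = 1 + t R^2$, and therefore
  \begin{equation}
    \label{catalan}
    R = 1 + 2 t R^2.
  \end{equation}

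  Let $T = t R^2$, so that $S Y = 1 + T$ and $R = 1 + 2T$. The
  equations \eqref{two} can be written as $1 - t A = S (1 - t R)$ and
  $1 = Y (1 - t R)$. Their product is
  \begin{equation*}
    1 - t A = (1 + T)(1 - t R)^2 = (1 + T)\bigl(1 - t\,(2 + 3 T)\bigr),
  \end{equation*}
  whence
  \begin{equation}
    A = (1 + T)(2 + 3 T) - R^2 = 1 + T - T^2 = R + \frac{1 - R^2}{4}.
  \end{equation}

  Let $c_n = \frac{(2n)!}{n!\,(n+1)!}$ be the Catalan numbers. By
  \eqref{catalan}, one has $R = \sum_{n \geq 0} 2^n c_n t^n$ and
  $R^2 = \sum_{n \geq 0} 2^n c_{n+1} t^n$. So $A$ has constant term $1$,
  and for $n \geq 1$ its coefficient of $t^n$ is
  \begin{equation*}
    2^{n-2} (4 c_n - c_{n+1})
    = 2^{n-2} c_n \left(4 - \frac{4n+2}{n+2}\right)
    = 3\, \frac{2^{n-1} (2n)!}{n!\,(n+2)!}. \qedhere
  \end{equation*}
\end{proof}

\section{Existence of meets}

\label{sec_meet}

Let us finally recover the result of \cite[\S 7]{chap_dexter}, together
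with a formula for the meet. The argument is the classical one for
bracket vectors.

\begin{theorem}
  Any two elements $u$ and $v$ of $\Dyck_n$ have a meet, whose code is
  the termwise minimum of $f_u$ and $f_v$.
\end{theorem}
\begin{proof}
  Let $h$ be this minimum. Clearly $h(i) \geq i$ for all $i$. If
  $i < j < h(i)$, then \eqref{code} gives $h(j) \leq f_u(j) < f_u(i)$ and
  $h(j) \leq f_v(j) < f_v(i)$, so that $h(j) < h(i)$. Hence $h$ is a
  code, and it is the greatest code below both $f_u$ and $f_v$. One
  concludes by Proposition \ref{bijection} and Theorem \ref{termwise}.
\end{proof}

\end{document}
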